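\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Exact Boundary Smoothness for Hardy Space Estimates]
{The Exact Boundary Smoothness for Hardy Space Estimates
for the Inhomogeneous Laplace Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $0<p\le 1$ we characterize the bounded $C^1$ domains on which
two derivatives of the Dirichlet or of the Neumann Green operator map
$h^p_z$ to $h^p_r$. The answer is the same for the two problems. For
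$p=1$ the characterization holds among all Lipschitz domains.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $D\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain, and
\[
0<p\le1,\qquad s=n(1/p-1).
\]
Two versions on $D$ of Goldberg's local Hardy space $h^p(\R^n)$ \cite{G}
go back to Chang, Krantz and Stein \cite{CKS}. The space $h^p_r(D)$
consists of the restrictions to $D$ of elements of $h^p(\R^n)$, with the
quotient quasi-norm. The space $h^p_z(D)$ consists of the elements of
$h^p(\R^n)$ supported in $\overline D$. As in \cite{CDS}, it carries the
quasi-norm of $h^p(\R^n)$.

For $f\in L^2(D)$ let $Gf\in H^1(D)$ solve the Dirichlet problem
\begin{equation}
\Delta u=f\ \text{ in } D,\qquad u=0\ \text{ on }\p D,
\end{equation}
and let $Nf\in H^1(D)$ be the solution with mean zero of the Neumann
problem
\begin{equation}
\Delta u=f-\frac1{|D|}\int_Df\ \text{ in } D,\qquad
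\frac{\p u}{\p\nu}=0\ \text{ on }\p D.
\end{equation}
With $T$ standing for either $G$ or $N$, we study the estimate
\begin{equation}\label{main}
\|\nabla^2Tf\|_{h^p_r(D)}\le C\|f\|_{h^p_z(D)},\qquad f\in L^2(D).
\end{equation}
Since $L^2(D)$ is dense in $h^p_z(D)$, it means that $\nabla^2T$ extends
boundedly to that space.

On $C^\infty$ domains \eqref{main} is due to \cite{CKS}; see also
\cite{CDS}. Chang, Krantz and Stein asked how much smoothness is really
needed, and suggested $C^{1/p}$. Krantz and Li \cite{KL} obtained the
following result.

\begin{theorem}[Krantz--Li]\label{KLthm}
If $\p D$ is of class $C^{\max\{2,s\}+\epsilon}$ for some $\epsilon>0$,
then \eqref{main} holds for $G$ and for $N$.
\end{theorem}

They remark that $\epsilon$ is needed only for integer $s$, and they give
planar $C^{s-\epsilon}$ domains on which the Dirichlet estimate fails.

On rougher domains the known results concern $p>n/(n+1)$. Jerison and
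Kenig \cite{JK3} found $C^1$ domains on which \eqref{main} fails for $G$
at $p=1$. Mayboroda and Mitrea \cite{MM} showed that on every Lipschitz
domain the estimate nevertheless holds in some interval
$1-\epsilon<p<1$. For convex domains, and for semiconvex ones in the
Dirichlet case, the range $n/(n+1)<p\le1$ is covered by
\cite{MMY,DHMMY}, which build on \cite{A,AJ}. Bui and Duong \cite{BD}
reach smaller $p$ on such domains after replacing $h^p_z$ by Hardy spaces
adapted to the operator. For $p>1$, which we do not consider, see the
multiplier theory of Maz'ya and Shaposhnikova \cite{MS}.

Our purpose is to give conditions that are both necessary and sufficient.
Put $d=n-1$. A \emph{chart} is a system of orthonormal coordinates
$x=(x',x_n)$ in which $D$ coincides, near a boundary point, with
$\{x_n>\varphi(x')\}$ for a Lipschitz function $\varphi$ on $\R^d$. Write
$B'(\xi,r)$ for balls in $\R^d$, and measure flatness by
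\[
\beta(\xi,r)=\inf_{P\text{ affine}}\ r^{-n}\int_{B'(\xi,r)}|\varphi-P|.
\]
Two conditions on these numbers will occur:
\begin{gather}
\beta(\xi,r)\le C\Big(\log\frac1r\Big)^{-(n+1)/n},\label{logc}\\
\int_{B'(\xi,r)}\int_0^r\beta(\zeta,t)\,\frac{dt}t\,d\zeta\le Cr^d.
\label{carl}
\end{gather}
We say that $\p D$ satisfies one of them if each boundary point has a
chart in which it holds for nearby $\xi$ and small $r$. Let
$\Lambda^\tau$, $\tau>0$, be the H\"older--Zygmund class. It equals
$C^\tau$ if $\tau$ is not an integer, and is strictly larger otherwise.

\begin{theorem}\label{thmA}
Let $D$ be a bounded $C^1$ domain, and let $T$ be either one of $G$ and
$N$.
\begin{enumerate}
\item[(a)] For $0<p<n/(n+1)$, estimate \eqref{main} holds if and only if
$\p D$ is of class $\Lambda^{n(1/p-1)}$.
\item[(b)] For $p=n/(n+1)$, it holds if and only if $\p D$ satisfies
\eqref{logc}.
\item[(c)] For $n/(n+1)<p<1$, it always holds.
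\item[(d)] For $p=1$, it holds if and only if $\p D$ satisfies
\eqref{carl}.
\end{enumerate}
\end{theorem}

Thus both the $2$ and the $\epsilon$ disappear from Theorem \ref{KLthm},
and the condition that remains is necessary for each individual domain.
We claim no novelty for (c), which belongs to the theory of \cite{MM}. It
is included to complete the list.

\begin{theorem}\label{thmB}
Let $D$ be a bounded Lipschitz domain, and let $T$ be either one of $G$
and $N$.
\begin{enumerate}
\item[(a)] For $p=1$, estimate \eqref{main} holds if and only if $\p D$
satisfies \eqref{carl}.
\item[(b)] If \eqref{main} holds for some $p<n/(n+1)$, then $\p D$ is of
class $\Lambda^s$ near every point at which it is differentiable, hence
off a closed set of surface measure zero.
\end{enumerate}
\end{theorem}

\noindent{\bf Note 1:} With $\beta^2$ in place of $\beta$, condition
\eqref{carl} holds for every Lipschitz function; this is Dorronsoro's
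theorem \cite{Do}. Condition \eqref{carl} itself holds for convex and
semiconvex domains, Lipschitz polyhedra and $C^{1,\rm Dini}$ domains. No
constant in Theorem \ref{thmB} is assumed to be small.
\medskip

\noindent{\bf Note 2:} For $p<1$ we do not characterize the admissible
Lipschitz domains. The necessity in Theorem \ref{thmA}(a),(b) is false in
that generality, because a cube satisfies \eqref{main} for all $p$.
\medskip

Here is the plan. Section 2 contains boundary estimates for local
solutions. In Section 3 we reduce \eqref{main} to these estimates, which
proves that our conditions are sufficient. Section 4 constructs solutions
from which the shape of $\p D$ can be read off. They are used to prove
necessity for $p<1$ in Section 5 and for $p=1$ in Section 6. Examples are
collected in Section 7.

\section{Estimates for derivatives of local solutions}

The two boundary conditions are treated together. Let $V=H^1_0(D)$ if
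$T=G$, and $V=H^1(D)$ if $T=N$. We write
\[
k=[s]+1,\qquad \delta(x)=\dist(x,\p D),\qquad D(x,R)=D\cap B(x,R).
\]
The mean of $g$ over $E$ is $\avg gE$, and $\Gamma$ is the fundamental
solution of $\Delta$. In a chart, $L$ is the Lipschitz constant of
$\varphi$ and $z_\xi=(\xi,\varphi(\xi))$. Points $\xi$ stay in a compact
part of the chart, and all radii are at most a small number $r_0$
depending on $D$ and $p$.

A \emph{local solution} in $D(x,R)$ is a function $u\in H^1(D(x,R))$ with
$\Delta u\in L^2$ that satisfies the homogeneous boundary condition weakly
on $\p D\cap B(x,R)$. Its size is
\[
m(u;x,R)=\Big(R^{-n}\int_{D(x,R)}|\nabla u|^2+R^2|\Delta u|^2\Big)^{1/2}.
\]
We start with known facts.

\begin{lemma}\label{known}
{\rm(a)} Let $u$ be a local solution in $D(z,2R)$, $z\in\p D$. Put
$u^*(\xi)=\sup\{|\nabla u(x)|:x\in D(z,R),\ x'=\xi\}$, with
$\sup\emptyset=0$. Then $\int(u^*)^2d\xi\le CR^dm(u;z,2R)^2$.

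{\rm(b)} A harmonic local solution $h$ in $D(x,2R)$ satisfies
$m(h;x,R)\le C\avg{|\nabla h|}{D(x,2R)}$.

{\rm(c)} There is $\sigma>0$ such that harmonic local solutions in
$D(x,R)$ satisfy
\[
\osc_{D(x,r)}h\le C(r/R)^\sigma R\,m(h;x,R),\qquad r\le cR.
\]
If $D$ is a $C^1$ domain, any $\sigma<1$ is admissible.
\end{lemma}

Part (a) is the local form of the theorem of Jerison and Kenig
\cite{JK1,JK2}: in a Lipschitz domain, a harmonic function with Dirichlet
data in $H^1$, or Neumann data in $L^2$, has the nontangential maximal
function of its gradient in $L^2$. To deduce it, subtract the Newton
potential of $\Delta u$, whose gradient lies in $H^1_{\rm loc}$. Then
apply the theorem in cylinders over the graph, and average over their
size. Part (b) is the usual consequence of the inequalities of Caccioppoli
and Sobolev. After flattening the boundary, (c) is De Giorgi's estimate,
and in the $C^1$ case the H\"older estimate for continuous coefficients.
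For these, and for the Schauder estimates used below, see
\cite[Chapters 2 and 3]{Tro}.

We also use standard properties of $\Lambda^\tau$ \cite{St1,Tri}. It is an
algebra. On a ball of radius $r\le1$, each of its elements is within
$Cr^\tau$ of a polynomial of degree at most $[\tau]$. It is a real
interpolation space between $\Lambda^{\tau-\gamma}$ and
$\Lambda^{\tau+\gamma}$, and
$\Lambda^\tau=(L^\infty,W^{j,\infty})_{\tau/j,\infty}$ for integers
$j>\tau$. By the chain rule and interpolation, composition with a map of
class $\Lambda^\rho$, $\rho>\max\{1,\tau\}$, preserves $\Lambda^\tau$
locally. The following lemma of Hardy--Littlewood type is stated at unit
scale.

\begin{lemma}\label{HL}
Let $0<\tau<j$ and $z\in\p D$. Suppose $|\nabla^jg|\le\delta^{\tau-j}$ in
$D(z,1)$ and $|g|\le1$ on $B(z+\frac12e_n,c)$. Then $g$ agrees on
$D(z,c')$ with a function of norm at most $C$ in $\Lambda^\tau(\R^n)$.
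\end{lemma}

\begin{proof}
In a small cylinder over the graph, put
$g_t=\sum_{i=1}^j(-1)^{i-1}\binom ji g(\cdot+ite_n)$ for small $t$. Then
$\|g_t\|_{W^{j,\infty}}\le Ct^{\tau-j}$. Since $g-g_t$ is a $j$-th
difference, $|g-g_t|\le C\int_0^{jt}\rho^{j-1}\rho^{\tau-j}d\rho\le
Ct^\tau$. Apply Stein's extension operator \cite{St1} and interpolate.
\end{proof}

Next we flatten the boundary by the map of Dahlberg, Kenig, Ne\v cas and
Stein. Let $S(\xi,r)=B'(\xi,r)\times(0,r)$, with last coordinate $t$. If
$E\subset S=S(\xi,r)$ and $|E|\ge c|S|$, then
\begin{equation}\label{poinc}
\int_S|g-\avg gE|\le C\int_St|\nabla g|.
\end{equation}
This follows by integrating along vertical lines and using Poincar\'e's
inequality in the upper half of $S$. Fix
$0\le\eta\in C^\infty_0(B'(0,1))$ with integral $1$, write
$\eta_t=t^{-d}\eta(\cdot/t)$, and put
\[
\tilde\varphi(\xi,t)=\eta_t*\varphi(\xi),\qquad
\mu(\xi,t)=t|\nabla^2\tilde\varphi(\xi,t)|.
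\]
Each entry of $t\nabla^2\tilde\varphi$ is a sum of terms
$\psi_t*\p_j\varphi$, where $\psi$ runs through a fixed finite set of
functions in $C_0^\infty(B'(0,1))$ with integral zero. We have
\begin{equation}\label{mubeta}
\mu(\xi,t)\le C\beta(\xi,t)\le C,\qquad
\beta(\xi,r)\le C\avg{\mu}{S(\xi,r)}.
\end{equation}
For the first bound, subtract an affine function from $\varphi$ and move
$\p_j$ onto $\psi$. For the second, subtract from $\tilde\varphi$ an affine
function so that the difference $g$ and its gradient have mean zero on
$S$. The trace inequality and \eqref{poinc} then give
$\int_{B'(\xi,r)}|g(\cdot,0)|\le C\int_S|\nabla g|\le C\int_S\mu$.

The map $\Phi(\xi,t)=(\xi,\tilde\varphi(\xi,t)+(L+1)t)$ is bi-Lipschitz
from $\{t>0\}$ onto the region above the graph. If $u$ is a local
solution, then $v=u\circ\Phi$ satisfies
\[
\dv(A\nabla v)=g,\qquad |g|\le C|\Delta u|\circ\Phi,
\]
with the homogeneous Dirichlet or conormal condition at $t=0$. Here $A$ is
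symmetric and uniformly elliptic, and $|\nabla A|\le C\mu/t$. Hence
\begin{equation}\label{oscA}
|A(\zeta,t)-A(\xi,r)|\le C\beta(\xi,2r)
+C\int_t^r\beta(\zeta,\rho)\frac{d\rho}\rho,\qquad(\zeta,t)\in S(\xi,r).
\end{equation}
Fix $1<q<n/d$. With $S=S(\xi,r)$ define
\[
E(\xi,r)=\inf_{w\in\R^n}\avg{|\nabla v-w|^q}{S}^{1/q},\qquad
F(\xi,r)=\avg{|(A-A(\xi,r))\nabla v|^q}{S}^{1/q}+r\avg{g^2}{S}^{1/2}.
\]
Let $B_{\xi,r}$ be the ball with center $\Phi(\xi,3r/4)$ and radius $cr$,
where $c$ is small. We have $(\nabla u)\circ\Phi=(D\Phi)^{-T}\nabla v$,
and $D\Phi$ oscillates by at most $C\beta(\xi,2r)$ on the upper half of
$S$. Interior estimates therefore give
\begin{equation}\label{inter}
r\avg{|\nabla^2u|}{B_{\xi,r}}\le CE(\xi,r)
+C\beta(\xi,2r)\avg{|\nabla v|}S+Cr\avg{g^2}S^{1/2}.
\end{equation}

The next lemma is Campanato's comparison argument; compare
\cite{DEK,DLK}.

\begin{lemma}\label{excess}
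For all small $\theta>0$ we have
$E(\xi,\theta r)\le\theta^{1/2}E(\xi,r)+C_\theta F(\xi,r)$.
\end{lemma}

\begin{proof}
Scale to $r=1$ and put $A_0=A(\xi,1)$, so that
$\dv(A_0\nabla v)=\dv((A_0-A)\nabla v)+g$. A linear change of variables
that preserves the half space turns $A_0$ into the identity. Cut off
$(A_0-A)\nabla v$ and $g$ outside $S$, and solve with these data by odd or
even reflection and the Newton potential. By the Calder\'on--Zygmund
inequality the solution $v_1$ satisfies $\|\nabla v_1\|_{L^q(S)}\le CF$.

In the new variables $v_2=v-v_1$ reflects to a harmonic function in a ball
$B$ of radius $c$ about $(\xi,0)$, and each $\p_jv_2$ is even or odd in
$t$. Let $B^+$ be the upper half of $B$. For every constant $w_j$,
\[
\|\p_jv_2-w_j\|_{L^1(B)}\le C\|\p_jv_2-w_j\|_{L^1(B^+)}.
\]
This is clear in the even case. In the odd case, take
$\chi\in C_0^\infty(B)$ vanishing at $t=0$ with
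$\int_{B^+}\Delta\chi=1$. Then $\int_{B^+}\p_jv_2\,\Delta\chi=0$, so
$|w_j|\le C\|\p_jv_2-w_j\|_{L^1(B^+)}$, and the inequality follows.
Thus $|\nabla^2v_2|\le C(E+F)$ near $(\xi,0)$, and
$E(\xi,\theta)\le C\theta(E+F)+C\theta^{-n/q}F$.
\end{proof}

We first sum this inequality over all positions and scales. A quadratic
version of this idea is used by David, Li and Mayboroda \cite{DLM}.

\begin{theorem}\label{integr}
Suppose that $p<1$, or that $p=1$ and $\p D$ satisfies \eqref{carl}. Then
every local solution in $D(x,2R)$, $x\in\overline D$, satisfies
\[
\int_{D(x,R)}|\nabla^2u|^p\le CR^{n-p}m(u;x,2R)^p.
\]
\end{theorem}

\begin{proof}
By covering and interior estimates we may assume that $x=z_0\in\p D$, and
replace $2$ by a large constant $K$. Scale so that $R=1$ and
$m(u;x,K)=1$. Lemma \ref{known}(a) gives $\|u^*\|_2\le C$.

Let $p<1$. On the layer $\delta\approx2^{-j}$ we have
$\int|\nabla u|^2\le C2^{-j}$, hence $\int|\nabla^2u|^2\le C2^j$. By
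H\"older's inequality $\int|\nabla^2u|^p\le C2^{-j(1-p)}$ on that layer,
and we can sum.

Let $p=1$. Since $\Phi$ preserves vertical lines,
$|\nabla v(\xi,t)|\le Cu^*(\xi)$. Put
\[
H(\xi,r)=\beta(\xi,2r)\avg{(u^*)^q}{B'(\xi,r)}^{1/q}.
\]
Below, $\iint$ denotes integration with respect to $d\xi\,dr/r$ over a box
$S(0,C)$, and $\mathcal M$ is the Hardy--Littlewood maximal operator. By
\eqref{carl} and Carleson's inequality \cite[Chapter II]{St2},
\begin{equation}\label{Hbound}
\iint H\le C\int_{B'(0,C)}\big(\mathcal M(u^*)^q\big)^{1/q}
\le C\|u^*\|_2\le C,
\end{equation}
because $q<2$.

For $\rho\le r$, cover $B'(\xi,r)$ by a grid of cubes of diameter $\rho$.
On such a cube $I$ we have
$\|\beta(\cdot,\rho)u^*\|_{L^q(I)}\le C\rho^{d/q}\inf_IH(\cdot,\rho)$.
Summing over $I$,
\[
\|\beta(\cdot,\rho)u^*\|_{L^q(B'(\xi,r))}
\le C\rho^{d/q-d}\int_{B'(\xi,2r)}H(\zeta,\rho)\,d\zeta .
\]
In \eqref{oscA} the scale $\rho$ contributes only where $t<\rho$, which
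gives a further factor $\rho^{1/q}$. So Minkowski's inequality yields
\[
F(\xi,r)\le CH(\xi,r)+C\int_0^r\Big(\frac\rho r\Big)^{n/q-d}
\avg{H(\cdot,\rho)}{B'(\xi,2r)}\frac{d\rho}\rho
+r\avg{g^2}{S(\xi,r)}^{1/2}.
\]
The integral in $\xi$ of the last term is at most $Cr^{1/2}$. Since
$n/q-d>0$, Fubini's theorem and \eqref{Hbound} give $\iint F\le C$.

Now take $\theta\le1/4$ in Lemma \ref{excess}, and integrate over the part
of the box where $r>\epsilon$. The integral of $E$ there is finite and can
be absorbed. Letting $\epsilon\to0$ we get $\iint E\le C$. Finally,
integration of \eqref{inter} gives $\int_{D(x,1)}|\nabla^2u|\le C$.
\end{proof}

\begin{theorem}\label{dini}
Let $\omega\le1$ be nondecreasing on $(0,R]$, with $t^{-1/4}\omega(t)$
nonincreasing. Suppose that $\beta(\zeta,t)\le\omega(t)$ for
$|\zeta-\xi|\le R$ and $t\le R$. If $h$ is a harmonic local solution in
$D(z_\xi,R)$, then for $r\le R/2$
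\[
r|\nabla^2h(z_\xi+re_n)|\le C\Big(\Big(\frac rR\Big)^{1/2}+\omega(r)\Big)
\exp\Big(C\int_r^R\omega(t)\frac{dt}t\Big)\,m(h;z_\xi,R).
\]
\end{theorem}

\begin{proof}
Let $m(h;z_\xi,R)=1$ and $v=h\circ\Phi$. Put $r_j=c\theta^jR$,
$E_j=E(\xi,r_j)$ and $m_j=\avg{|\nabla v|}{S(\xi,r_j)}$. By \eqref{oscA},
$|A-A(\xi,r)|\le C\omega(r)(1+\log(r/t))$ on $S(\xi,r)$. If $\theta$ is
small, H\"older's inequality and Lemma \ref{known}(b) give
$F(\xi,r_j)\le C\omega(r_j)m_{j-1}$. Thus, for $j\ge1$,
\[
E_{j+1}\le\theta^{1/2}E_j+C\omega(r_j)m_{j-1},\qquad
m_{j+1}\le m_j+CE_j,
\]
and the initial terms are bounded. Summation gives
$m_j\le C+C\sum_{i<j}\omega(r_i)m_{i-1}$. By the discrete Gronwall lemma,
$m_j\le C\exp(C\sum_{i<j}\omega(r_i))$. Since
$\omega(r_i)\le\theta^{-(j-i)/4}\omega(r_j)$, the first recursion gives
\[
E_j\le C\theta^{j/2}+C\omega(r_j)\max_{i\le j}m_i .
\]
Now use \eqref{inter} and the mean value property. For $r\approx R$ the
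assertion is an interior estimate.
\end{proof}

The last theorem of this section is a Schauder estimate in $\Lambda^s$.
Its point is the small factor in parentheses, which is what allows us to
work at the critical smoothness.

\begin{theorem}\label{schauder}
Let $s>1$ and let $\p D$ be of class $\Lambda^s$. There is
$\gamma\in(0,k-s)$ such that every harmonic local solution in $D(z,R)$,
$z\in\p D$, satisfies
\[
|\nabla^kh|\le C\delta^{s-k}R^{1-s}\big((\delta/R)^\gamma+R^\gamma\big)
\,m(h;z,R)\quad\text{in }D(z,cR).
\]
\end{theorem}

\begin{proof}
Put $\tau=s-1$ and choose $0<\gamma<\min\{\tau,k-s,1/2\}$ with $s-\gamma$
not an integer. This time flatten by $\Psi(x)=(x',x_n-\varphi(x'))$ and
write $h=v\circ\Psi$. Then $\dv(A\nabla v)=0$ and
$\nabla h=J\,(\nabla v)\circ\Psi$, where the matrices $A$ and $J$ are
polynomials in $\nabla\varphi$. Move $z$ to $0$, dilate, and subtract a
constant in the Neumann case. We may then assume that $v$ is a solution in
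the unit half ball $B_1^+$ with $\|v\|_{H^1}\le1$, and that there
\[
\|A-A_0\|_{\Lambda^\tau}+\|J-J_0\|_{\Lambda^\tau}\le CR^\gamma,\qquad
A_0=A(0),\quad J_0=J(0).
\]
The classical Schauder estimate gives
$\|v\|_{C^{s-\gamma}(B_{3/4}^+)}\le C$.

Fix a smooth domain $\Omega$ with $B^+_{1/2}\subset\Omega\subset
B^+_{3/4}$. Fix $\chi\in C_0^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$.
Let $V_\Omega$ be $H^1_0(\Omega)$ or $H^1(\Omega)$, according to the
boundary condition. For a vector field $Y$ put $\mathcal PY=\nabla w$,
where $w\in V_\Omega$ and
$\int A_0\nabla w\cdot\nabla\psi=\int Y\cdot\nabla\psi$ for all
$\psi\in V_\Omega$. The operator $\mathcal P$ is bounded on $L^2$. By
Schauder theory and interpolation it is bounded on every
$\Lambda^\rho(\overline\Omega)$, $\rho>0$. For $\psi\in V_\Omega$,
\[
\int A\nabla(\chi v)\cdot\nabla\psi
=\int vA\nabla\chi\cdot\nabla\psi-\int(A\nabla v\cdot\nabla\chi)\psi.
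\]
Let $w_0\in V_\Omega$ solve
$\int A_0\nabla w_0\cdot\nabla\psi=\int vA_0\nabla\chi\cdot\nabla\psi
-\int(A\nabla v\cdot\nabla\chi)\psi$. In the Neumann case the choice
$\psi=1$ above shows that this problem is solvable. Schauder theory bounds
$Y_0=\nabla w_0$ in $C^{s-\gamma}\subset\Lambda^{\tau+\gamma}$. The field
$Y=\nabla(\chi v)$ satisfies
\[
Y+\mathcal P((A-A_0)Y)=Y_0+\mathcal P(v(A-A_0)\nabla\chi).
\]
For small $r_0$, this equation is solved by a Neumann series that
converges both in $L^2$ and in $\Lambda^\tau$. Hence
$\|Y-Y_0\|_{\Lambda^\tau}\le CR^\gamma$.

Near $0$, therefore, $\nabla h$ is the sum of $J_0Y_0\circ\Psi$, which is
bounded in $\Lambda^{\tau+\gamma}$, and a field of norm at most
$CR^\gamma$ in $\Lambda^\tau$. Note that $[\tau+\gamma]=[\tau]=k-2$. So on
$B(x,\delta(x)/2)$ the field $\nabla h$ is within
$C\delta(x)^\tau(\delta(x)^\gamma+R^\gamma)$ of a polynomial of degree at
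most $k-2$. As $\nabla h$ is harmonic, its derivatives of order $k-1$ at
$x$ are obtained by integrating against derivatives of a radial bump
function. These annihilate the polynomial, and the estimate follows.
\end{proof}

\begin{corollary}\label{point}
Suppose that $p=1$, or that $p<1$ and $D$ is a $C^1$ domain satisfying the
condition attached to $p$ in Theorem \ref{thmA}. If $x\in D$ and $h$ is a
harmonic local solution in $D(x,R)$, then
\begin{equation}\label{pw}
|\nabla^kh(x)|\le C\rho^{s-k}R^{1-s}\varepsilon(\rho,R)\,m(h;x,R),
\qquad0<\rho\le\min\{\delta(x),R\}.
\end{equation}
Here, for some $\gamma\in(0,k-s)$,
\[
\varepsilon(\rho,R)=(\rho/R)^\gamma+
\begin{cases}0,&s<1,\\ (\log 1/\rho)^{-1/p},&s=1,\\ R^\gamma,&s>1.
\end{cases}
\]
In each case $\sum\varepsilon(\rho,2^j\rho)^p\le C$, the sum being over
all $j\ge0$ with $2^j\rho\le r_0$.
\end{corollary}

\begin{proof}
The right side of \eqref{pw} decreases in $\rho$, so let
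$\rho=\min\{\delta(x),R\}$. If $\delta(x)\ge cR$, then \eqref{pw} is an
interior estimate. Otherwise use Lemma \ref{known}(c) with $\sigma>s$ when
$s<1$. When $s\ge1$, use Theorem \ref{dini} or Theorem \ref{schauder} at
the boundary point below $x$. For $s=1$ the exponential in Theorem
\ref{dini} is bounded, since $1/p>1$. The last assertion holds for $s=1$
because the sum has at most $C\log(1/\rho)$ terms. In the other cases the
sums are geometric.
\end{proof}

\section{Reduction to a single atom}

We need the atomic decomposition of \cite[Theorem 3.2]{CKS}; see also
\cite{CDS}.

\begin{theorem}\label{atoms}
There is $\ell_0=\ell_0(D)>0$ such that every $f\in h^p_z(D)$ is a sum
$\sum\lambda_ja_j$, convergent in $h^p(\R^n)$, with
$\sum|\lambda_j|^p\le C\|f\|^p_{h^p_z(D)}$. Each atom $a=a_j$ is supported
in a cube $Q\subset\overline D$ and satisfies
$\|a\|_2\le|Q|^{1/2-1/p}$. If the side of $Q$ is less than $\ell_0$, then
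the moments of $a$ of order at most $[s]$ vanish.
\end{theorem}

Harmonic functions satisfy $|g(x)|^p\le C\avg{|g|^p}{B(x,r)}$ \cite{FS}.
We call this the sub-mean inequality. For locally integrable $g$,
\begin{equation}\label{Lp}
\|g\|_{L^p(D)}\le C\|g\|_{h^p_r(D)},\quad
\text{and the reverse inequality holds if $g$ is harmonic.}
\end{equation}
Indeed, $|g|$ is dominated by the maximal function of any extension of
$g$. The reverse inequality is a case of Miyachi's results \cite{M}, and
can be seen directly. For a Whitney cube $W$, cancel the moments of
$g1_W$ by a function on a nearby exterior ball of comparable size. The
result is $C|W|^{1/p}\sup_W|g|$ times an atom, and
$\sum|W|\sup_W|g|^p\le C\int_D|g|^p$.

The following theorem gives the sufficiency statements in Theorems
\ref{thmA} and \ref{thmB}.

\begin{theorem}\label{suff}
If the conclusions of Theorem \ref{integr} and Corollary \ref{point} hold
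in $D$, then so does \eqref{main}.
\end{theorem}

\begin{proof}
We first show that $\|\nabla^2Ta\|_{h^p_r(D)}\le C$ for each atom $a$. The
functions $\nabla^2\Gamma*a$ are bounded in $h^p_r(D)$, by the theory of
singular integrals on $\R^n$ \cite{St2}. Also
$\nabla^2(Ta-\Gamma*a)$ is harmonic. By \eqref{Lp} it suffices to prove
\[
\int_D|\nabla^2u|^p\le C,\qquad u=Ta.
\]
Let $Q$ have center $y$ and side $\ell$. If $\ell\ge c$, then
$\|a\|_2\le C$, and this follows from Theorem \ref{integr}. So let $\ell$
be small.

Since $\int a=0$, the energy identity and Poincar\'e's inequality on $Q$
give $\|\nabla u\|_{L^2(D)}\le C\ell\|a\|_2$. For a fixed large $K$ we
thus have $m(u;y,4K\ell)\le C\ell^{1-n/p}$. By Theorem \ref{integr}, the
integral over $D(y,2K\ell)$ is at most $C$.

Now let $K\ell\le R\le r_0$. Let $Y$ be a vector field supported in
$D\setminus B(y,R)$ with $\|Y\|_2\le1$. Take $h\in V$ with
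$\int\nabla h\cdot\nabla\psi=\int Y\cdot\nabla\psi$ for all $\psi\in V$.
Then $h$ is a harmonic local solution in $D(y,R)$, with
$m(h;y,R)\le R^{-n/2}$. Let $P$ be its Taylor polynomial of degree $k-1$
at $y$. For $x\in Q$ we have $\delta(y+t(x-y))\ge(1-t)\ell/2$. So
\eqref{pw} gives
\begin{align*}
|h(x)-P(x)|&\le C\ell^sR^{1-s-n/2}\int_0^1(1-t)^{s-1}
\varepsilon((1-t)\ell,R)\,dt\\
&\le C\ell^sR^{1-s-n/2}\varepsilon(\ell,R).
\end{align*}
Moreover $\int\nabla u\cdot Y=-\int a(h-P)$ and $\|a\|_1\le\ell^{-s}$.
Hence
\[
R^{-n/2}\|\nabla u\|_{L^2(D\setminus B(y,R))}
\le CR^{1-n/p}\varepsilon(\ell,R).
\]
Cover $D(y,4R)\setminus B(y,2R)$ by boundedly many balls of radius $R/2$.
By Theorem \ref{integr}, the integral of $|\nabla^2u|^p$ over this set is
at most $C\varepsilon(\ell,R)^p$. When $R\approx r_0$, the same argument
covers all of $D\setminus B(y,2R)$. Summing over $R=2^jK\ell$ proves the
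bound for atoms.

Let $f=\sum\lambda_ja_j\in L^2(D)$ as in Theorem \ref{atoms}. It remains
to see that $\nabla^2Tf=\sum\lambda_j\nabla^2Ta_j$ as distributions in
$D$. For $\chi\in C^\infty_0(D)$ and $|\alpha|=2$, put $g=T\p^\alpha\chi$.
Near $\p D$ this is a harmonic local solution. By \eqref{pw} and Lemma
\ref{HL}, $g$ extends to an element of $\Lambda^s(\R^n)$ if $s>0$, and it
is bounded if $s=0$. Thus it defines a continuous functional on
$h^p(\R^n)$ \cite{G}. Since $T$ is symmetric,
\[
\int\chi\,\p^\alpha Tf=\int fg=\sum\lambda_j\int a_jg
=\sum\lambda_j\int\chi\,\p^\alpha Ta_j.\qedhere
\]
\end{proof}

\section{Test solutions for the Dirichlet and Neumann problems}

Fix any chart. We construct harmonic vector fields tangent to $\p D$ whose
derivatives are controlled by \eqref{main}. Constants in the first two
lemmas depend only on $n$ and $L$.

Let $b=1/(16(1+L))$. Let $\phi\in C_0^\infty(B(0,b))$ be radial with
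integral $1$, and write $\phi_t=t^{-n}\phi(\cdot/t)$. By the mean value
property and homogeneity, the Newton potential of
$\p_n(e\cdot\nabla)\phi(\cdot-e_n)$ has gradient $n\nabla^2\Gamma(-e_n)e$
at the origin. The matrix $\nabla^2\Gamma(-e_n)$ is invertible. So for
$j=1,\dots,n$ there is a function $f_j$ of this form with
$\nabla(\Gamma*f_j)(0)=e_j/2$. Given $z=z_\xi$ and $R$, put
\[
h_j=T\big(R^{-1}f_j((\cdot-z)/R)\big).
\]
Since $f_j$ is a divergence, $\|\nabla h_j\|_{L^2(D)}\le CR^{n/2}$. Each
$h_j$ is a harmonic local solution in $D(z,R/2)$. For $j=1,\dots,d$ define
\[
X_j=\begin{cases}(\p_nh_n)e_j-(\p_jh_n)e_n,&T=G,\\
\nabla h_j,&T=N.\end{cases}
\]
In both cases the boundary condition gives
\begin{equation}\label{tang}
\int_DX_j\cdot\nabla\psi=0\quad
\text{for Lipschitz $\psi$ supported in $B(z,R/2)$.}
\end{equation}
Let $X=X^{z,R}$ be the $d\times n$ matrix with rows $X_j$. Write
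$X=(X',X'')$, where $X''$ is the last column. Put $c_0=1/(2+2L^2)$.

Call $(\xi,R)$ \emph{$\epsilon$-flat} if $R\le\epsilon r_0$ and
$\int_{B'(\xi,R/\epsilon)}|\varphi-P|\le\epsilon R^n$ for some affine $P$.

\begin{lemma}\label{blow}
For each $\kappa>0$ there is $\epsilon>0$ such that the following holds
whenever $(\xi,R)$ is $\epsilon$-flat. Here $z=z_\xi$, and $x$ is any
point of $D(z,R/4)$ with $\delta(x)\ge\kappa R$.

{\rm(a)} There is a constant matrix $X_0$, with $X_0'$ symmetric and
$X_0'\ge2c_0I$, such that $|X(x)-X_0|\le C|x-z|/R+\kappa$.

{\rm(b)} Every harmonic local solution $h$ in $D(z,R/2)$ satisfies
\[
\delta(x)|\nabla^2h(x)|\le(C\delta(x)/R+\kappa)\,m(h;z,R/2).
\]
The constant $C$ does not depend on $\kappa$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $\epsilon\to0$. Rescale them to
$z=0$, $R=1$, and normalize $m(h;z,R/2)=1$. Along a subsequence the graphs
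converge locally uniformly to a hyperplane through $0$. Its unit normal
$\nu$ has $\nu_n^2\ge2c_0$. The gradients of the solutions, extended by
zero, converge weakly in $L^2$. They converge smoothly on compact subsets
of the limiting open half space, or half ball in case (b). The limits
satisfy the boundary condition: for $N$ pass to the limit in the weak
formulation, and for $G$ in the extensions by zero.

In (b), the limit reflects to a harmonic function in $B(0,1/2)$ with
bounded energy. So its second derivatives are bounded by a fixed constant
in $B(0,1/4)$. This is a contradiction.

In (a), let $x^*$ denote reflection in the hyperplane and put
$U_j=\Gamma*f_j$. The limit of $h_j$ has finite energy. By reflection and
Liouville's theorem it equals, up to a constant, $U_j(x)-U_j(x^*)$ for $G$
and $U_j(x)+U_j(x^*)$ for $N$. Its gradient at $0$ is the normal component
of $e_j$ for $G$, and the tangential component for $N$. Let $X_0$ be the
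value at $0$ of the limit of $X$. Then $X_0'$ is $\nu_n^2I$ or
$I-\nu'\otimes\nu'$, so $X_0'\ge2c_0I$. The limit of $X$ has bounded
gradient in $B(0,1/4)$, which is again a contradiction.
\end{proof}

When $(\xi,R)$ is flat, we call a point $x$ \emph{regular} if
$|X(x)-X_0|\le c_0$. At such a point $|X'(x)w|\ge c_0|w|$ for all
$w\in\R^d$. Below a regular point, $\nabla X$ controls the bending of the
boundary.

\begin{lemma}\label{geom}
There is $K$ with the following property. Suppose that
$B(z_\zeta,Kr)\subset B(z,R/4)$ and that $z_\zeta+re_n$ is regular. Then
\[
\mu(\zeta_1,t)\le Cr^{-n}\int_{D(z_\zeta,Kr)}\delta|\nabla X|
\qquad\text{for }|\zeta_1-\zeta|\le\sqrt n\,r,\quad r/2\le t\le r.
\]
\end{lemma}

\begin{proof}
Put $x_0=z_\zeta+re_n$. For $\psi\in C^\infty_0(B'(0,1))$ with integral
zero, consider on $D$, near $z_\zeta$, the function
\[
\chi(x)=\psi_t(\zeta_1-x')\big(1-(x_n-\varphi(x'))/r\big)_+ .
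\]
It satisfies $|\nabla\chi|\le Cr^{-n}$. On the graph, the outer normal
times surface measure is $(\nabla\varphi,-1)\,dx'$. So the divergence
theorem and \eqref{tang} give
\[
X'(x_0)\,(\psi_t*\nabla\varphi)(\zeta_1)=\int_DX(x_0)\nabla\chi
=\int_D(X(x_0)-X)\nabla\chi.
\]
The matrix $X(x_0)$ is the mean of $X$ over $B(x_0,cr)$. Apply
\eqref{poinc} in the coordinates $(x',x_n-\varphi(x'))$. It bounds the
last integral by $Cr^{-n}\int_{D(z_\zeta,Kr)}\delta|\nabla X|$. Since
$x_0$ is regular, the same bound holds for $\psi_t*\nabla\varphi$, and
hence for $\mu$.
\end{proof}

We now use \eqref{main}. Testing it on derivatives of a radial bump is an
idea of \cite[Section 6]{KL}. We keep the contribution of each scale
separate.

\begin{lemma}\label{test}
Assume \eqref{main}. Then for $z=z_\xi$ and $y\in D$,
\[
\sum_R\Big(R^{s-1}\delta(y)^{k-s}|\nabla^{k-1}X^{z,R}(y)|\Big)^p\le C,
\]
where $R$ runs through the powers of $2$ with $4|y-z|\le R\le r_0$.
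\end{lemma}

\begin{proof}
For $|\alpha|=k$, the function
$a=\delta(y)^{k-s}\p^\alpha\phi_{\delta(y)}(\cdot-y)$ is a bounded
multiple of an atom. By \eqref{main} and \eqref{Lp}, $u=Ta$ satisfies
$\int_D|\nabla^2u|^p\le C$. The balls $W_R=B(z+Re_n,2bR)$ are disjoint,
and $u$ is harmonic in each of them. Use the mean value property, the
symmetry of $T$, and the sub-mean inequality:
\begin{align*}
\delta(y)^{k-s}|\p^\alpha h_j(y)|&=\Big|\int ah_j\Big|
=\Big|\int u\,\Delta h_j\Big|\le CR^{n+1}|\nabla^2u(z+Re_n)|\\
&\le CR^{1-s}\Big(\int_{W_R}|\nabla^2u|^p\Big)^{1/p}.
\end{align*}
Take $p$-th powers and sum.
\end{proof}

\section{Necessity for $p<1$}

The first theorem proves Theorem \ref{thmB}(b) and completes Theorem
\ref{thmA}(a).

\begin{theorem}
Assume \eqref{main} with $s>1$. If $\varphi$ is differentiable at $\xi$,
then $\varphi$ is of class $\Lambda^s$ near $\xi$.
\end{theorem}

\begin{proof}
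Let $z=z_\xi$, $\tau=s-1$ and $X=X^{z,R}$, where $R$ is a power of $2$. By
Lemma \ref{test}, $|\nabla^{k-1}X|\le CR^{-\tau}\delta^{\tau-(k-1)}$ in
$D(z,R/4)$. The energy bound gives $|X|\le C$ where $\delta\approx R$. By
Lemma \ref{HL}, $X$ is of class $\Lambda^\tau$ up to the boundary near
$z$. Moreover, for fixed $0<\gamma<\min\{1,\tau\}$,
\[
|X(z)-X(z+\theta Re_n)|\le C\theta^\gamma,
\]
with $C$ independent of $R$. Choose $\theta$ small, then
$\kappa\ll\theta$. By differentiability we can then choose $R$ so small
that Lemma \ref{blow} applies. It gives $|X(z)-X_0|\le c_0$.

Thus $Z=(X')^{-1}X''$ is of class $\Lambda^\tau$ near $z$. By \eqref{tang}
and the divergence theorem, $X_j\cdot(\nabla\varphi,-1)=0$ almost
everywhere on the graph. That is,
\[
\nabla\varphi(\zeta)=Z(\zeta,\varphi(\zeta))\quad\text{near }\xi.
\]
Since $\varphi$ is Lipschitz, this gives $\varphi\in\Lambda^{1+\gamma}$.
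If $\varphi\in\Lambda^\rho$ with $\rho>1$, it gives
$\varphi\in\Lambda^{1+\sigma}$ for all $\sigma\le\tau$ with
$\sigma<\rho$. After finitely many steps we reach $\sigma=\tau$.
\end{proof}

At $s=1$ the logarithm in \eqref{logc} comes from counting the terms of
the sum in Lemma \ref{test}. A term is useful only while $X^{z,R}$ stays
regular, and this in turn requires a bound on $\beta$. We therefore
improve the bound by iteration.

\begin{theorem}
Assume \eqref{main} with $p=n/(n+1)$. If $\varphi$ is of class $C^1$, then
it satisfies \eqref{logc}.
\end{theorem}

\begin{proof}
We claim that there are positive constants $c_1,C_1,M_0,\rho_0$ with the
following property. If $M\ge M_0$ and $\rho\le\rho_0$, and if
$\beta(\zeta,t)\le c_1/M$ for $|\zeta-\xi|\le\rho$ and $t\le\rho$, then
\begin{equation}\label{claim}
\mu(\xi,r)\le C_1M^{-1/p}\qquad\text{for all }r\le2^{-M}\rho.
\end{equation}

Fix such an $r$. Let $R$ be a power of $2$ with $r/\theta\le R\le2^Mr$.
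Put $z=z_\xi$ and $X=X^{z,R}$. Theorem \ref{dini} with
$\omega\equiv c_1/M$ and $c_1\le1$ gives
\[
t|\nabla X(z+te_n)|\le C\big((t/R)^{1/2}+c_1/M\big),\qquad
r\le t\le\theta R.
\]
Let $\kappa\ll\theta$. Since $\varphi\in C^1$, Lemma \ref{blow} applies at
$(\xi,R)$ if $\rho_0$ is small. Use its part (a) at $z+\theta Re_n$ and
integrate downward. We get
\[
|X(z+re_n)-X_0|\le C\theta^{1/2}+\kappa+Cc_1.
\]
Choose $\theta$, $\kappa$ and $c_1$ so that this is at most $c_0$, and so
that $8K\theta\le1$. Then Lemma \ref{geom} applies. Split the integral
there into small Whitney cubes, and use the subadditivity of $t^p$ and the
sub-mean inequality:
\[
\mu(\xi,r)^p\le Cr^{-np}\int_{D(z,2Kr)}\delta^{np-n}
\big(\delta|\nabla X^{z,R}|\big)^p.
\]
If $M_0$ is large, there are at least $M/2$ admissible values of $R$. Sum
over them and use Lemma \ref{test}, with $s=1$ and $k=2$. Since
$np-n=-n/(n+1)>-1$,
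\[
\frac M2\,\mu(\xi,r)^p\le Cr^{-np}\int_{D(z,2Kr)}\delta^{np-n}\le C.
\]
This proves \eqref{claim}.

By \eqref{mubeta}, the claim has the following consequence. Suppose that
$\beta\le c_1/M$ at scales $t\le\rho$ over a ball of radius $a$. Then
$\beta\le C_2M^{-1/p}$ at scales $t\le2^{-M}\rho$ over the concentric ball
of radius $a-2\rho$. Because $1/p>1$, we may enlarge $M_0$ so that
$C_2M^{-1/p}\le c_1/(2M)$ for $M\ge M_0$. Because $\varphi\in C^1$, we may
decrease $\rho_0$ so that $\beta\le c_1/M_0$ at all scales $t\le\rho_0$,
and so that $\rho_0\le a/8$.

Now iterate with $M_i=2^iM_0$ and $\rho_{i+1}=2^{-M_i}\rho_i$. The total
loss of radius is at most $4\rho_0\le a/2$. On the remaining ball,
$\beta(\cdot,r)\le C_2M_i^{-1/p}$ for $\rho_{i+2}<r\le\rho_{i+1}$. For
these $r$ we have $\log(1/r)\le CM_i$, and \eqref{logc} follows.
\end{proof}

\section{Necessity for $p=1$}

The following theorem completes the proofs of Theorems \ref{thmA} and
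\ref{thmB}. In a Lipschitz domain a single field $X$ may degenerate. We
therefore change fields along a stopping time, in the manner of the corona
constructions of David and Semmes \cite{DS}.

\begin{theorem}
If $D$ is a Lipschitz domain and \eqref{main} holds with $p=1$, then
\eqref{carl} holds in every chart.
\end{theorem}

\begin{proof}
We shall choose constants $\theta,\lambda,\kappa,\epsilon_1$, in this
order, with $\lambda$ large and the others small. Let $\epsilon$
correspond to $\kappa$ in Lemma \ref{blow}. For a dyadic cube
$Q\subset\R^d$ with center $\xi_Q$ and side $\ell(Q)$, put
\[
z_Q=z_{\xi_Q},\qquad
\mu_Q=\sup\{\mu(\xi,t):\xi\in Q,\ \ell(Q)/2\le t\le\ell(Q)\}.
\]
By \eqref{mubeta} and Fubini's theorem it suffices to show that
\begin{equation}\label{goal}
\sum_{Q\subset Q_0}\mu_Q|Q|\le C|Q_0|\qquad
\text{whenever }\ell(Q_0)\le\epsilon_1r_0.
\end{equation}

Call $Q$ \emph{good} if $(\xi_Q,\ell(Q))$ is $\epsilon_1$-flat, and
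\emph{bad} otherwise. If $Q$ is good, then $(\xi_Q,r)$ is $\epsilon$-flat
for $\ell(Q)\le r\le\epsilon\ell(Q)/\epsilon_1$. The choice of
$\epsilon_1$ serves only to justify the uses of Lemma \ref{blow} below. A
bad cube has $\beta(\xi_Q,\ell(Q)/\epsilon_1)\ge\epsilon_1^{n+1}$. So by
Dorronsoro's theorem (Note 1),
\begin{equation}\label{bad}
\sum_{Q\subset Q_0,\ Q\text{ bad}}|Q|\le C|Q_0|.
\end{equation}

\emph{Step 1: a region below a good cube.} Fix a good cube $Q$. Put
$\ell=\ell(Q)$, $R=\ell/\theta$ and $X=X^{z_Q,R}$. Each $\Delta h_j$ is at
most $CR^d$ times an atom, so \eqref{main} gives
\begin{equation}\label{budget}
\int_D|\nabla X|\le CR^d=C\theta^{-d}|Q|.
\end{equation}
Let $g=\sum_j(h_j^*)^2$, the suprema being taken in $D(z_Q,R/4)$. By Lemma
\ref{known}(a), $\int g\le C\theta^{-d}|Q|$. Choose
$\lambda=\lambda(\theta)\ge1$ so that $O=\{\mathcal Mg>\lambda^2\}$ has
measure at most $|Q|/4$.

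Let $\mathcal F$ be the family of dyadic $Q'\subset Q$ such that
$Q'\not\subset O$ and all dyadic $Q''$ with $Q'\subset Q''\subset Q$ are
good. It contains $Q$, and with each cube it contains the ancestors of
that cube inside $Q$. Define
\begin{gather*}
\varrho(\xi)=\frac1{2+2\sqrt n}\inf_{Q'\in\mathcal F}
\big(\ell(Q')+\dist(\xi,Q')\big),\\
\Omega=\{z_\xi+te_n:\ \xi\in\operatorname{int}(3Q),\
\varrho(\xi)<t<2\ell\}.
\end{gather*}
The function $\varrho$ is $1$-Lipschitz. It satisfies $\varrho\le\ell/2$
on $3Q$, and $\varrho\le\ell(Q')/2$ on each $Q'\in\mathcal F$. Thus
$\Omega$ is a Lipschitz domain whose character depends only on $n$ and
$L$. It lies in $D(z_Q,C\theta R)$. We claim that
\begin{equation}\label{small}
\delta|\nabla X|\le C\delta/R+C\kappa\lambda\quad\text{in }\Omega.
\end{equation}

Where $\delta(x)\ge\kappa R$, this is Lemma \ref{blow}(b). So let
$x\in\Omega$ with $\delta(x)<\kappa R$. By the definition of $\varrho$,
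after passing to an ancestor, there is $Q'\in\mathcal F$ with
$\ell(Q')\approx\delta(x)$ and $|x-z_{Q'}|\le C\delta(x)$. Put
$R'=\delta(x)/(4\kappa)<R/4$. Then $(\xi_{Q'},R')$ is $\epsilon$-flat,
$x\in D(z_{Q'},R'/4)$, and $D(z_{Q'},R'/2)\subset D(z_Q,R/4)$. Since $Q'$
contains a point outside $O$, we have $m(h_j;z_{Q'},R'/2)\le C\lambda$.
Lemma \ref{blow}(b) at $(\xi_{Q'},R')$ now gives \eqref{small}.

\emph{Step 2: $X$ stays regular over most of $Q$.} Dahlberg's theorem
\cite{Da} concerns a harmonic function $U$ in a Lipschitz domain $\Omega$
that vanishes at a fixed central point. It bounds the squared
$L^2(\p\Omega)$ norm of the nontangential maximal function of $U$ by
$C\int_\Omega|\nabla U|^2\dist(\cdot,\p\Omega)$. We apply it to
$X-X(x_Q)$, where $x_Q=z_Q+\ell e_n$. Considering which term on the right
of \eqref{small} is larger, we find that
\[
\delta|\nabla X|^2\le C\delta/R^2+C\kappa\lambda|\nabla X|
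\quad\text{in }\Omega.
\]
Together with \eqref{budget}, this gives
\[
\int_Q\ \sup_{\varrho(\xi)<t\le\ell}|X(z_\xi+te_n)-X(x_Q)|^2\,d\xi
\le C(\theta^2+\kappa\lambda\theta^{-d})|Q|.
\]
Also $|X(x_Q)-X_0|\le C\theta+\kappa$, by Lemma \ref{blow}(a). The
constants here do not depend on $\theta,\lambda,\kappa,\epsilon_1$. Choose
$\theta$ small, which fixes $\lambda$, and then choose $\kappa$ small. Then
$x_Q$ is regular. Moreover, by Chebyshev's inequality, the set
\[
O'=\{\xi\in Q:\ z_\xi+te_n\text{ is not regular for some }
t\in(\varrho(\xi),\ell]\}
\]
has measure at most $|Q|/4$.

\emph{Step 3: the tree of $Q$.} Call $Q'\in\mathcal F$ regular if
$z_\zeta+\ell(Q')e_n$ is regular for some $\zeta\in Q'$. Let
$\mathcal T(Q)$ consist of the cubes of $\mathcal F$ that are regular
together with all their ancestors inside $Q$. Then $Q\in\mathcal T(Q)$. By
Lemma \ref{geom} and \eqref{budget},
\begin{equation}\label{tree}
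\sum_{Q'\in\mathcal T(Q)}\mu_{Q'}|Q'|
\le C\sum_{Q'\subset Q}\int_{D(z_{Q'},C\ell(Q'))}
\frac{\delta}{\ell(Q')}|\nabla X|\le C\int_D|\nabla X|\le C|Q|.
\end{equation}
For the middle inequality, note that a point $x$ is counted boundedly many
times at each scale, and only when $\ell(Q')\ge\delta(x)/C$.

Call the maximal subcubes of $Q$ outside $\mathcal T(Q)$ the
\emph{stopping cubes} of $Q$. A good stopping cube either lies in $O$, or
belongs to $\mathcal F$ and is not regular. In the second case it lies in
$O'$. So the good stopping cubes of $Q$ have total measure at most
$|Q|/2$.

\emph{Step 4: summation.} Start from $Q_0$. At a bad cube, pass to its
children. At a good cube $Q$, remove $\mathcal T(Q)$ and pass to its
stopping cubes. This partitions the subcubes of $Q_0$ into bad cubes and
trees. The top of each tree is $Q_0$, or a child of a bad cube, or a good
stopping cube of a larger top. Let $\Sigma_j<\infty$ be the sum of the
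measures of the tops with side at least $2^{-j}$. By \eqref{bad},
$\Sigma_j\le C|Q_0|+\Sigma_j/2$. Hence the measures of all the tops sum to
at most $C|Q_0|$. Since $\mu_Q\le C$ for every cube, \eqref{bad} and
\eqref{tree} give \eqref{goal}.
\end{proof}

\section{Examples and counterexamples}

All statements in this section apply to both $G$ and $N$.

\begin{proposition}\label{dc}
Suppose that $\p D$ is locally the graph of
$\varphi_1-\varphi_2+\varphi_3$, where $\varphi_1$ and $\varphi_2$ are
convex and $\nabla\varphi_3$ is Dini continuous. Then \eqref{main} holds
for $p=1$.
\end{proposition}

\begin{proof}
The numbers $\beta$ are subadditive in $\varphi$. For $\varphi_3$ they are
bounded by a multiple of the modulus of continuity of the gradient, which
gives \eqref{carl}. The Hessian of a convex Lipschitz function $\varphi$
is a measure with $|\nabla^2\varphi|(B'(\xi,r))\le Cr^{d-1}$. By
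Poincar\'e's inequality,
$\beta(\zeta,t)\le Ct^{1-d}|\nabla^2\varphi|(B'(\zeta,t))$. So the left
side of \eqref{carl} is at most
$Cr|\nabla^2\varphi|(B'(\xi,2r))\le Cr^d$.
\end{proof}

The next example shows that the range $p>n/(n+1)$, obtained for convex
domains in \cite{DHMMY}, cannot be enlarged.

\begin{proposition}
There is a convex $C^{1,\rm Dini}$ domain on which \eqref{main} fails for
every $p\le n/(n+1)$.
\end{proposition}

\begin{proof}
Take a convex domain that is smooth except at one point. Near that point
let $\varphi(\xi)=|\xi|(\log1/|\xi|)^{-a}$, where $1<a<(n+1)/n$. The
gradient has modulus of continuity $C(\log1/r)^{-a}$, which is Dini. On
the other hand $\beta(0,r)\approx(\log1/r)^{-a}$. So \eqref{logc} fails,
and $\varphi\notin\Lambda^s$ for $s>1$. Apply the theorems of Section 5.
\end{proof}

We can also say exactly when the suggestion of \cite{CKS} is correct.

\begin{proposition}
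Estimate \eqref{main} holds on all bounded $C^{1/p}$ domains in $\R^n$ if
and only if $(n-1)/n\le p<1$.
\end{proposition}

\begin{proof}
We have $1/p\ge s$ exactly when $p\ge(n-1)/n$. For $(n-1)/n\le p<1$, a
$C^{1/p}$ boundary therefore satisfies the condition of Theorem
\ref{thmA}. For $p<(n-1)/n$, take a boundary given near one point by
$|\xi|^\sigma$, with $\sigma\in(1/p,s)$ not an integer. It is of class
$C^{1/p}$ but not $\Lambda^s$. For $p=1$, take the domain of \cite{JK3}.
By Theorem \ref{thmA}(d) it is a counterexample for $N$ as well as for
$G$.
\end{proof}

Finally, we justify Note 2.

\begin{proposition}
If $D$ is a cube, then \eqref{main} holds for all $0<p\le1$.
\end{proposition}

\begin{proof}
Theorem \ref{integr} applies, by the proof of Proposition \ref{dc} when
$p=1$. A harmonic local solution in $D(x,R)$ extends harmonically to
$B(x,R)$ by reflection in the faces. Interior estimates then give
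\eqref{pw}, and Theorem \ref{suff} applies.
\end{proof}

\begin{thebibliography}{DHMMY}

\bibitem[A]{A} V. Adolfsson, $L^p$-integrability of the second order
derivatives of Green potentials in convex domains, Pacific J. Math. 159
(1993), 201--225.

\bibitem[AJ]{AJ} V. Adolfsson and D. Jerison, $L^p$-integrability of the
second order derivatives for the Neumann problem in convex domains,
Indiana Univ. Math. J. 43 (1994), 1123--1138.

\bibitem[BD]{BD} T. A. Bui and X. T. Duong, Regularity estimates for Green
operators of Dirichlet and Neumann problems on weighted Hardy spaces,
arXiv:1808.09639.

\bibitem[CDS]{CDS} D.-C. Chang, G. Dafni and E. M. Stein, Hardy spaces,
BMO, and boundary value problems for the Laplacian on a smooth domain in
$\R^N$, Trans. Amer. Math. Soc. 351 (1999), 1605--1661.

\bibitem[CKS]{CKS} D.-C. Chang, S. G. Krantz and E. M. Stein, $H^p$ theory
on a smooth domain in $\R^N$ and elliptic boundary value problems, J.
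Funct. Anal. 114 (1993), 286--347.

\bibitem[Da]{Da} B. E. J. Dahlberg, Weighted norm inequalities for the
Lusin area integral and the nontangential maximal functions for functions
harmonic in a Lipschitz domain, Studia Math. 67 (1980), 297--314.

\bibitem[DLM]{DLM} G. David, L. Li and S. Mayboroda, Carleson measure
estimates for the Green function, Arch. Ration. Mech. Anal. 243 (2022),
1525--1563.

\bibitem[DS]{DS} G. David and S. Semmes, \emph{Analysis of and on
Uniformly Rectifiable Sets}, Amer. Math. Soc., 1993.

\bibitem[DEK]{DEK} H. Dong, L. Escauriaza and S. Kim, On $C^1$, $C^2$, and
weak type-$(1,1)$ estimates for linear elliptic operators: Part II,
arXiv:1704.01520.

\bibitem[DLK]{DLK} H. Dong, J. Lee and S. Kim, On conormal and oblique
derivative problem for elliptic equations with Dini mean oscillation
coefficients, arXiv:1801.09836.

\bibitem[Do]{Do} J. R. Dorronsoro, A characterization of potential spaces,
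Proc. Amer. Math. Soc. 95 (1985), 21--31.

\bibitem[DHMMY]{DHMMY} X. T. Duong, S. Hofmann, D. Mitrea, M. Mitrea and
L. Yan, Hardy spaces and regularity for the inhomogeneous Dirichlet and
Neumann problems, Rev. Mat. Iberoam. 29 (2013), 183--236.

\bibitem[FS]{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several
variables, Acta Math. 129 (1972), 137--193.

\bibitem[G]{G} D. Goldberg, A local version of real Hardy spaces, Duke
Math. J. 46 (1979), 27--42.

\bibitem[JK1]{JK1} D. Jerison and C. E. Kenig, The Dirichlet problem in
non-smooth domains, Ann. of Math. 113 (1981), 367--382.

\bibitem[JK2]{JK2} D. Jerison and C. E. Kenig, The Neumann problem on
Lipschitz domains, Bull. Amer. Math. Soc. 4 (1981), 203--207.

\bibitem[JK3]{JK3} D. Jerison and C. E. Kenig, The inhomogeneous Dirichlet
problem in Lipschitz domains, J. Funct. Anal. 130 (1995), 161--219.

\bibitem[KL]{KL} S. G. Krantz and S.-Y. Li, Elliptic boundary value
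problems for the inhomogeneous Laplace equation on bounded domains,
arXiv:math/9601209.

\bibitem[MM]{MM} S. Mayboroda and M. Mitrea, Sharp estimates for Green
potentials on non-smooth domains, Math. Res. Lett. 11 (2004), 481--492.

\bibitem[MS]{MS} V. Maz'ya and T. Shaposhnikova, \emph{Theory of Sobolev
Multipliers}, Springer, 2009.

\bibitem[MMY]{MMY} D. Mitrea, M. Mitrea and L. Yan, Boundary value
problems for the Laplacian in convex and semiconvex domains, J. Funct.
Anal. 258 (2010), 2507--2585.

\bibitem[M]{M} A. Miyachi, $H^p$ spaces over open subsets of $\R^n$,
Studia Math. 95 (1990), 205--228.

\bibitem[St1]{St1} E. M. Stein, \emph{Singular Integrals and
Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem[St2]{St2} E. M. Stein, \emph{Harmonic Analysis}, Princeton Univ.
Press, 1993.

\bibitem[Tri]{Tri} H. Triebel, \emph{Theory of Function Spaces},
Birkh\"auser, 1983.

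\bibitem[Tro]{Tro} G. M. Troianiello, \emph{Elliptic Differential
Equations and Obstacle Problems}, Plenum Press, 1987.

\end{thebibliography}

\end{document}
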